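\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Conventions}
\newtheorem*{thm}{Theorem}

\numberwithin{equation}{section}

\begin{document}
\title{Ascending HNN extensions of polycyclic groups are good: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\phi$ be an endomorphism of a virtually polycyclic group $G$. A theorem of K.~Lorensen states that the ascending HNN extension $G\ast_{\phi}$ and its profinite completion have the same cohomology with finite coefficients. We give a short proof, in which a cohomology class of $G\ast_\phi$ is killed by restricting it twice to subgroups of finite index. The argument shows that J-P.~Serre's property of goodness passes from any finitely generated group to its ascending HNN extension along any monomorphism.
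\end{abstract}

\section{Introduction}

Every endomorphism $\phi$ of a group $G$ determines an {\it ascending HNN extension}
$$G\ast_{\phi}=\langle G, t \ |\ t^{-1}gt=\phi(g),\ g\in G\rangle.$$
For polycyclic $G$, these groups generalize the solvable Baumslag--Solitar groups, and T.~Hsu and D.~Wise \cite{hsuwise} showed that they embed in their profinite completions. The purpose of this note is to give a simple proof of the following result of K.~Lorensen \cite[Theorems 3.6 and 3.7]{lor10}.

\begin{thm}{\rm (Lorensen)}
Suppose that $\phi$ is an endomorphism of a virtually polycyclic group $G$ and that $A$ is a finite, discrete $\widehat{G\ast_{\phi}}$-module. In every degree $n\geq 0$, the completion map induces an isomorphism of finite groups
$$H^n(\widehat{G\ast_{\phi}},A)\longrightarrow H^n(G\ast_{\phi},A).$$
\end{thm}

Following J-P.~Serre \cite[I.2.6]{serre}, we call a group $\Gamma$ {\it good} if $H^n(\hat\Gamma,A)\to H^n(\Gamma,A)$ is bijective for all $n$ and all finite modules $A$. The proof in \cite{lor10} that $G\ast_\phi$ is good studies the direct limit of $G\stackrel{\phi}{\to}G\stackrel{\phi}{\to}\cdots$ by induction on the derived length. Its abelian case uses profinite exterior powers together with profinite K\"unneth and universal coefficient theorems, and its inductive step compares spectral sequences. The same paper treats residually finite solvable minimax groups, and Lorensen \cite{lor12} later extended the result to solvable groups of finite abelian section rank without quasicyclic subgroups. We do not consider these larger classes. The later proof replaces exterior powers by a reduction to groups of rank one, suggested by P.~Kropholler. It still compares spectral sequences, and it draws on the structure theory of solvable groups to show that the relevant extensions remain exact after completion.

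A more direct approach is to compare the Mayer--Vietoris sequence of an HNN extension with its profinite counterpart, as in \cite[Proposition 3.6]{gjz} and \cite[Corollary 3.11]{lor08}. Those results require the extension to induce the full profinite topology on its base. This already fails for $G=\mathbb Z$ and $\phi(g)=2g$, where $G$ has odd order in every finite quotient of $G\ast_\phi$. One can work with the closure of the base instead, as W.~Cohen and J.~Wykowski \cite{cw} do for generalized Baumslag--Solitar groups, but that closure must then be determined.

We use the Mayer--Vietoris sequence for abstract groups only. By a criterion of Serre, proved in Section 2, it is enough to kill each class $x$ of positive degree on a subgroup of finite index. The subgroups we use are the groups $\langle M,t\rangle$, where $M$ is a $\phi$-invariant subgroup of finite index in $G$; such invariant subgroups also figure in the proof of \cite[Lemma 3.2]{lor10}. We first choose $M$ so that $x$ vanishes on $M$. On $\langle M,t\rangle$, the class $x$ is then the Mayer--Vietoris coboundary of a class $y$ on $M$. Shrinking $M$ once more kills $y$, and hence $x$. This argument, given in Section 3, involves no spectral sequence and no computation of a profinite completion. It makes no use of solvability either, and so it yields the following statement, for which we know no earlier reference.

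\begin{thm}
If $G$ is a finitely generated good group and $\phi:G\to G$ is a monomorphism, then $G\ast_\phi$ is good.
\end{thm}

\noindent Applied to automorphisms, this theorem supplies the goodness of polycyclic groups themselves, and one further application gives Lorensen's theorem. Since free groups are good, it also recovers the result of F.~Grunewald, A.~Jaikin-Zapirain, A.~Pinto and P.~Zalesskii \cite[Theorem 5.11]{gjpz} that ascending HNN extensions of finitely generated free groups are good.

\begin{notation}{\rm
Profinite groups are given their continuous cohomology. An action of $\Gamma$ on a finite module factors through a finite quotient, so we identify finite $\Gamma$-modules with finite, discrete $\hat\Gamma$-modules.

We write $U\leq_f\Gamma$ if $U$ is a subgroup of finite index in $\Gamma$, and $x|_H$ for the restriction of a cohomology class $x$ to a subgroup $H$.

A subgroup $M\leq G$ is {\it $\phi$-invariant} if $\phi(M)\leq M$.}
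\end{notation}

\section{Cohomology and subgroups of finite index}

The two results of this section are well known; see \cite[I.2.6, Exercises]{serre} and \cite[Lemma 3.2]{gjz}. We include their proofs, which need only Shapiro's lemma \cite[III.6.2]{brown}. That lemma says that, for $H\leq\Gamma$ and an $H$-module $A$, restriction to $H$ followed by the evaluation map ${\rm Coind}_H^\Gamma A\to A$ is an isomorphism
$$H^n(\Gamma,{\rm Coind}_H^\Gamma A)\longrightarrow H^n(H,A).$$
When $A$ is a $\Gamma$-module, we identify ${\rm Coind}_H^\Gamma A$ with the module ${\rm Map}(\Gamma/H,A)$ of all functions $\Gamma/H\to A$. Here the action is $(\gamma f)(s)=\gamma f(\gamma^{-1}s)$, and evaluation takes place at the coset $H$. The inclusion of $A$ as the constant functions therefore induces the restriction map $H^n(\Gamma,A)\to H^n(H,A)$. The same holds for an open subgroup of a profinite group and a discrete module \cite[I.2.5]{serre}.

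\begin{definition}{\rm
A class $x\in H^n(\Gamma,A)$ is {\it virtually trivial} if $x|_U=0$ for some $U\leq_f\Gamma$.}
\end{definition}

\begin{proposition}\label{criterion}{\rm (Serre)}
A group $\Gamma$ is good if and only if, for all $n\geq1$ and all finite $\Gamma$-modules $A$, every class in $H^n(\Gamma,A)$ is virtually trivial.
\end{proposition}

\begin{proof}
Write $c^n:H^n(\hat\Gamma,A)\to H^n(\Gamma,A)$ for the comparison map. Clearly $c^0$ is bijective. By induction, both implications follow from this claim: if $n\geq 1$ and $c^{n-1}$ is bijective for all finite modules, then $c^n$ is injective and its image is the set of virtually trivial classes.

Let $U\leq_f\Gamma$, and let $\bar U$ be the corresponding open subgroup of $\hat\Gamma$, so that $\hat\Gamma/\bar U=\Gamma/U$. The modules $B={\rm Map}(\Gamma/U,A)$ and $C=B/A$ are finite, and Shapiro's lemma gives a commutative diagram with exact rows
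\begin{equation}\label{shift}
\minCDarrowwidth18pt
\begin{CD}
H^{n-1}(\hat\Gamma,B) @>>> H^{n-1}(\hat\Gamma,C) @>>> H^n(\hat\Gamma,A) @>{\rm res}>> H^n(\bar U,A)\\
@VV{\cong}V @VV{\cong}V @VV{c^n}V @VVV\\
H^{n-1}(\Gamma,B) @>>> H^{n-1}(\Gamma,C) @>>> H^n(\Gamma,A) @>{\rm res}>> H^n(U,A).
\end{CD}
\end{equation}
Thus $c^n$ maps the kernel of the upper restriction map isomorphically onto the kernel of the lower one. As $U$ varies, the upper kernels exhaust $H^n(\hat\Gamma,A)$, because every continuous class is inflated from a finite quotient. The union of the lower kernels is the set of virtually trivial classes. This proves the claim.
\end{proof}

\begin{corollary}\label{index}
If $U\leq_f\Gamma$, then $U$ is good if and only if $\Gamma$ is good.
\end{corollary}

\begin{proof}
We apply Proposition \ref{criterion}. A class on $\Gamma$ is virtually trivial whenever its restriction to $U$ is, so $\Gamma$ is good if $U$ is. Conversely, let $\Gamma$ be good, and let $x\in H^n(U,A)$ with $n\geq1$ and $A$ finite. Under Shapiro's isomorphism, $x$ comes from a class $z$ on $\Gamma$ with coefficients in the finite module ${\rm Coind}_U^\Gamma A$. Choose $V\leq_f\Gamma$ with $z|_V=0$. Then $x|_{U\cap V}=0$.
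\end{proof}

\section{Proof of the main theorem}

We start with two standard facts about ascending HNN extensions; compare \cite[Section 4]{button} and \cite[VII.9]{brown}. In both, $\phi:G\to G$ is a monomorphism and $\Gamma=G\ast_\phi$, so that $G$ embeds in $\Gamma$. For a $\phi$-invariant subgroup $M\leq G$, we put
$$\Gamma_M=\langle M,t\rangle\leq\Gamma.$$

\begin{lemma}\label{subgroups}
If $M\leq_f G$ is $\phi$-invariant, then the natural map $M\ast_{\phi|_M}\to\Gamma_M$ is an isomorphism, and $\Gamma_M\leq_f\Gamma$.
\end{lemma}

\begin{proof}
The relations $gt=t\phi(g)$ and $t^{-1}g=\phi(g)t^{-1}$ bring any element of an ascending HNN extension to the form $t^igt^{-j}$, with $i,j\geq0$ and $g$ in the base. If $t^imt^{-j}\in M\ast_{\phi|_M}$ has trivial image in $\Gamma$, then the exponent sum of $t$ gives $i=j$, whence $m=1$. This proves the first assertion.

By the same normal form, $\Gamma/\Gamma_M$ is the union of the sets $S_i=\{t^ig\Gamma_M : g\in G\}$ for $i\geq 0$. Each has at most $[G:M]$ elements. Also $S_i\subseteq S_{i+1}$, since $t^ig\Gamma_M=t^igt\Gamma_M=t^{i+1}\phi(g)\Gamma_M$. Hence $[\Gamma:\Gamma_M]\leq[G:M]$.
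\end{proof}

The second fact is the naturality of the Mayer--Vietoris sequence.

\begin{lemma}\label{mv}
Let $A$ be a $\Gamma$-module and $n\geq1$. For the $\phi$-invariant subgroups $M\leq_f G$ there are exact sequences
\begin{equation}\label{sequence}
H^{n-1}(M,A)\stackrel{\delta_M}{\longrightarrow}H^n(\Gamma_M,A)\stackrel{\rm res}{\longrightarrow}H^n(M,A)
\end{equation}
such that $(\delta_My)|_{\Gamma_L}=\delta_L(y|_L)$ whenever $L\leq_f M$ is also $\phi$-invariant.
\end{lemma}

\begin{proof}
By Lemma \ref{subgroups}, $\Gamma_M$ is an ascending HNN extension of $M$. Its Bass--Serre tree \cite[I.5.3]{trees} has vertex set $\Gamma_M/M$ and, for each coset $\gamma M$, one edge from $\gamma M$ to $\gamma tM$. With $F_M={\rm Map}(\Gamma_M/M,A)$, the augmented cochain complex of this tree is the exact sequence of $\Gamma_M$-modules
$$0\to A\to F_M\stackrel{d}{\to}F_M\to0,\qquad (df)(\gamma M)=f(\gamma tM)-f(\gamma M).$$
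Its cohomology sequence becomes (\ref{sequence}) by Shapiro's lemma.

Define $\rho:F_M\to F_L$ by $(\rho f)(\gamma L)=f(\gamma M)$ for $\gamma\in\Gamma_L$. This map is $\Gamma_L$-linear, is the identity on $A$, and commutes with $d$. So restriction to $\Gamma_L$ followed by $\rho$ commutes with the connecting maps. Since $\rho$ preserves the value at the trivial coset, Shapiro's isomorphisms identify the resulting map $H^{n-1}(\Gamma_M,F_M)\to H^{n-1}(\Gamma_L,F_L)$ with $y\mapsto y|_L$. The formula follows.
\end{proof}

We can now carry out the argument described in the introduction.

\begin{theorem}\label{general}
If $G$ is a finitely generated good group and $\phi:G\to G$ is a monomorphism, then $\Gamma=G\ast_\phi$ is good.
\end{theorem}

\begin{proof}
Every $H\leq_fG$ contains a $\phi$-invariant subgroup of finite index. Indeed, as $G$ is finitely generated, its subgroups of index at most $[G:H]$ form a finite family. This family is closed under taking preimages by $\phi$, so its intersection is such a subgroup.

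Let $x\in H^n(\Gamma,A)$, where $n\geq1$ and $A$ is finite. By Proposition \ref{criterion}, it suffices to show that $x$ is virtually trivial. If $n=1$, then on the kernel of the action on $A$ the class $x$ is a homomorphism to $A$. It vanishes on the kernel of that homomorphism, which has finite index in $\Gamma$.

Suppose $n\geq2$. Since $G$ is good, there is a $\phi$-invariant $M\leq_fG$ with $x|_M=0$. By (\ref{sequence}), $x|_{\Gamma_M}=\delta_My$ for some $y\in H^{n-1}(M,A)$. Since $M$ is good by Corollary \ref{index}, and $n-1\geq1$, there is a $\phi$-invariant $L\leq_fM$ with $y|_L=0$. Therefore
$$x|_{\Gamma_L}=(\delta_My)|_{\Gamma_L}=\delta_L(y|_L)=0,$$
and $\Gamma_L\leq_f\Gamma$ by Lemma \ref{subgroups}.
\end{proof}

Lorensen's theorem follows by applying this result repeatedly.

\begin{theorem}{\rm (Lorensen)}
For every endomorphism $\phi$ of a virtually polycyclic group $G$, the group $G\ast_\phi$ is good. Moreover, $H^n(G\ast_\phi,A)$ is finite for all $n\geq0$ and all finite modules $A$.
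\end{theorem}

\begin{proof}
Let $\bar G$ be the image of $G$ in $G\ast_\phi$. It is virtually polycyclic, and $g\mapsto t^{-1}gt$ defines a monomorphism $\bar\phi:\bar G\to\bar G$. The natural maps between $G\ast_\phi$ and $\bar G\ast_{\bar\phi}$ are mutually inverse. We may thus assume that $\phi$ is injective.

The group $G$ has a poly-(infinite cyclic) subgroup $P$ of finite index \cite[5.4.15]{robinson}. This subgroup is built from the trivial group in finitely many steps of the form $N\mapsto N\rtimes\mathbb Z=N\ast_\alpha$, where $\alpha$ is an automorphism of the finitely generated group $N$. Hence $P$ is good by Theorem \ref{general}, $G$ is good by Corollary \ref{index}, and $G\ast_\phi$ is good by Theorem \ref{general} again.

The property that all cohomology groups with finite coefficients are finite is inherited along the same steps. It passes to an ascending HNN extension by (\ref{sequence}), with $M$ the whole base. It passes from $P$ to $G$ by induction on $n$, using the lower row of (\ref{shift}) for the pair $P\leq_f G$.
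\end{proof}

\begin{thebibliography}{99}

\bibitem{brown}{\sc K. Brown}. {\it Cohomology of Groups} (Springer, 1982).

\bibitem{button}{\sc J. Button}. Large groups of deficiency one. arXiv:0710.1586.

\bibitem{cw}{\sc W. Cohen} and {\sc J. Wykowski}. Cohomological separability of Baumslag--Solitar groups and their generalisations. arXiv:2406.03960.

\bibitem{gjpz}{\sc F. Grunewald}, {\sc A. Jaikin-Zapirain}, {\sc A. Pinto} and {\sc P. Zalesskii}. Normal subgroups of profinite groups of non-negative deficiency. arXiv:0810.2027.

\bibitem{gjz}{\sc F. Grunewald}, {\sc A. Jaikin-Zapirain} and {\sc P. Zalesskii}. Cohomological goodness and the profinite completion of Bianchi groups. {\it Duke Math. J.} {\bf 144} (2008), 53--72.

\bibitem{hsuwise}{\sc T. Hsu} and {\sc D. Wise}. Ascending HNN extensions of polycyclic groups are residually finite. {\it J. Pure Appl. Algebra} {\bf 182} (2003), 65--78.

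\bibitem{lor08}{\sc K. Lorensen}. Groups with the same cohomology as their profinite completions. {\it J. Algebra} {\bf 320} (2008), 1704--1722.

\bibitem{lor10}{\sc K. Lorensen}. Ascending HNN extensions of polycyclic groups have the same cohomology as their profinite completions. arXiv:1009.2645.

\bibitem{lor12}{\sc K. Lorensen}. Cohomology and profinite topologies for solvable groups of finite rank. {\it Bull. Aust. Math. Soc.} {\bf 86} (2012), 254--265; addendum, {\bf 91} (2015), 351--352.

\bibitem{robinson}{\sc D. Robinson}. {\it A Course in the Theory of Groups}, 2nd ed. (Springer, 1996).

\bibitem{serre}{\sc J-P. Serre}. {\it Galois Cohomology} (Springer, 1997).

\bibitem{trees}{\sc J-P. Serre}. {\it Trees} (Springer, 1980).

\end{thebibliography}

\end{document}
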